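\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\disc}{disc}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark*}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega_\infty}

\title[Uniform bounds for arboreal representations]{Uniform bounds and obstructions in the inverse problem for arboreal Galois representations}
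\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which open subgroups of the automorphism group $\Om$ of the infinite rooted binary tree are images of arboreal Galois representations of quadratic polynomials. Our main result is a uniform open image theorem. Let $c$ be a non-constant element of a function field of characteristic zero, and let $\alpha$ be a base point for $x^2+c$. If one iterate is irreducible, at a level that does not depend on $\alpha$, then the index of the image is bounded in terms of the degree of $c$ alone. The earlier bound, for polynomial coefficients, was exponential in the degree of $\alpha$. The key step is a primitive divisor theorem with optimal dependence on $\alpha$, which we prove by specializing to characteristic two. Over number fields we show that the inverse problem has a negative answer. Infinitely many normal, level-transitive subgroups of index four never occur over $\Q$, and over any given number field almost none of the open, normal, level-transitive subgroups occur. All results are unconditional.
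\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic $\neq2$, let $f=x^2+c\in K[x]$ and let $\alpha\in K$. Write $f^{(n)}$ for the $n$-th iterate of $f$, and set
$$c_n=f^{(n)}(0),\qquad b_n=c_n-\alpha\qquad(n\geq1).$$
When no $b_n$ is zero, the roots of the polynomials $f^{(n)}-\alpha$ form an infinite rooted binary tree. The absolute Galois group of $K$ acts on it through a closed subgroup $G(f,\alpha)$ of the automorphism group $\Om$ of the tree, well defined up to conjugacy. Every quadratic polynomial with a base point can be brought to this form by a change of variable.

By analogy with Serre's open image theorem, $G(f,\alpha)$ is expected to have finite index over a global field, apart from evident exceptions \cite[Conjecture 3.11]{jones}. Ferraguti, Pagano and Casazza \cite{FPC} raised the \emph{inverse problem} of deciding which subgroups of $\Om$ are of the form $G(f,\alpha)$. They gave a criterion for each subgroup of index two, and realized some of these subgroups over $\Q$. Two questions arise as soon as one moves past index two. Is the index bounded when the iterates are irreducible, as Serre's uniformity problem suggests? Are there open subgroups that never occur? The first question makes sense also over function fields of characteristic zero, and we answer it there for each non-isotrivial $f$. We answer the second over every number field.

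Over function fields of curves over $\overline\Q$, Bridy, Doyle, Ghioca, Hsia and Tucker \cite{BDGHT} proved that the index is finite when $c$ is non-constant and $\alpha$ is neither periodic nor post-critical. Uniformity was studied by Hindes \cite[Theorem 1]{hindes}, for $c,\alpha\in k[t]$ with $c$ non-constant and all iterates irreducible. His theorem bounds the index as long as $\deg\alpha/\deg c$ stays bounded. For large base points it gives $2^{O(\deg\alpha/\deg c)}$. Our main result removes the dependence on the base point.

\begin{theoremA}
For every $D\geq1$ there are integers $N$ and $B$ with the following property. Let $k$ be a field of characteristic zero, let $c$ be transcendental over $k$, and let $K/k(c)$ be an extension of degree at most $D$. Let $f=x^2+c$ and $\alpha\in K$. If $f^{(N)}-\alpha$ is irreducible over $K$, then $f^{(n)}-\alpha$ is irreducible over $K$ for every $n$, and
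$$[\Om:G(f,\alpha)]\leq B.$$
\end{theoremA}

For the polynomial $x^2+t$ over $k(t)$, the constants are therefore absolute. Some irreducibility hypothesis is needed, since the index is at least $2^m$ when $\alpha\in f^{(m)}(K)$. Corollary \ref{cor:inverse} draws the consequences for the inverse problem.

\begin{remark*}
The usual way to bound the index is to bound the last level at which the Galois group fails to grow maximally. That is impossible here, as the following variant of a construction of Jones \cite{jones2} shows. Take $k=\Q(y)$ with $y$ transcendental, $K=k(c)$ and $\alpha=c_n-y^2$ with $n\geq2$. The image over $\Q(c,\alpha)$ is $\Om$, and $K=\Q(c,\alpha,\sqrt{b_n})$. So over $K$ all iterates are irreducible and the image has index two, but it agrees with $\Om$ up to level $n-1$.
\end{remark*}

In this example $b_n$ is constant and $2^n=2\deg\alpha$. Hence the threshold in our second result is optimal up to the value of $\lambda$. For comparison, the levels that Hindes shows to be maximal are those with $2^n\gg(\deg\alpha/\deg c)^2$.

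\begin{theoremB}
For every $D\geq1$ there is $\lambda\geq1$ with the following property. Let $X$ be a smooth projective curve over an algebraically closed field $k$ of characteristic zero, with function field $k(c,\alpha)$, where $1\leq\deg c\leq D$. Suppose that $\alpha$ is not periodic under $x^2+c$ and that no $b_i$ is zero. If
$$2^n\geq\lambda\max\{1,\deg\alpha\},$$
then there is a point of $X$ at which $c$ and $\alpha$ are regular, $b_n$ has a simple zero, and none of $b_1,\ldots,b_{n-1}$ vanishes.
\end{theoremB}

We control multiple zeros with Yamanoi's theorem \cite{yamanoi}, as Gratton, Nguyen and Tucker do in \cite{GNT}. This leaves the main difficulty untouched. Near the threshold there are about $\log_2\deg\alpha$ earlier terms $b_i$, most of degree about $\deg\alpha$, so together they have far more zeros than $b_n$. We bound the number of shared zeros by reducing the whole configuration modulo two, where the critical orbit becomes an orbit of Frobenius. Reduction of the critical orbit modulo two goes back to Gleason; see \cite{BFKP} for the structure of this reduction and \cite{HJ} for an application to Galois groups.

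Our last result concerns number fields. Ferraguti and Pagano \cite{FP} have excluded certain subgroups of infinite index as images. We exclude open ones, already at index four. Let $\phi_0,\phi_1,\ldots$ be the standard characters of $\Om$, recalled below.

\begin{theoremC}
\begin{enumerate}
\item Let $i<j<l$ be positive integers with $i\mid j$ and $j\mid l$. Then
$$\ker(\phi_0+\phi_j+\phi_l)\cap\ker(\phi_i+\phi_l)$$
is a normal, level-transitive subgroup of index four of $\Om$, and it is not the arboreal image of any quadratic polynomial over $\Q$ at any rational base point.
\item Let $F$ be a number field and $n\geq2$. There are at least $2^{\lfloor n^2/4\rfloor}$ normal, level-transitive subgroups of $\Om$ containing the pointwise stabilizer of level $n$. At most $2^{O_F(n\log^2n)}$ of them are arboreal images of quadratic polynomials over $F$.
\end{enumerate}
\end{theoremC}

The obstruction is that a realization would produce an extension with too little ramification. The same mechanism links the Hilbert property to the fundamental group in the work of Corvaja and Zannier \cite{CZ}.

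We do not prove the finite index conjecture over number fields. We also leave open whether, in Theorem A, one can replace the degree of $c$ by the gonality of $K$.

The paper is organized as follows. Section \ref{sec:tree} contains two standard lemmas. Theorem B is proved in Section \ref{sec:B}, Theorem A in Section \ref{sec:A}, and Theorem C in Section \ref{sec:C}.

\subsection*{Notation and conventions}
We write $L_n$ for the $n$-th level of the tree, $\St(n)$ for its pointwise stabilizer in $\Om$, and $\Omega_n=\Om/\St(n)$. The subtree formed by a vertex $u$ and its descendants is $T_u$. Thus $\St(n)=\Om^{L_n}$. A subgroup is \emph{level-transitive} if it is transitive on each $L_n$.

For $i\geq0$, the character $\phi_i\colon\Om\to\F_2$ is the sign of the action on $L_{i+1}$. These characters identify the abelianization of $\Om$ with $\F_2^{\Z_{\geq0}}$. Their common kernel is the closed commutator subgroup $\Om'$. On the Galois side, $\phi_0$ is the quadratic character of $-b_1$, and $\phi_{n-1}$ is that of $b_n$ for $n\geq2$. This gives \emph{Stoll's criterion}: $G(f,\alpha)=\Om$ if and only if $-b_1,b_2,b_3,\ldots$ are independent modulo squares. See \cite{stoll} and \cite[Sections 3 and 4]{FPC}; note that \cite{FPC} indexes the critical orbit from $0$.

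For a non-zero function $z$ on a smooth projective curve, $\deg z$ is the degree of its divisor of poles, and
$$\mu(z)=\sum_P\max\{\ord_Pz-1,0\}.$$
So $z$ has $\deg z-\mu(z)$ distinct zeros, and at least $\deg z-2\mu(z)$ simple ones.

\section{Two lemmas on the tree}\label{sec:tree}

\begin{lemma}\label{lem:normal}
A closed normal subgroup $R$ of $\Om$ that contains an element $\tau$ with $\phi_0(\tau)=1$ contains $\Om'$ and is level-transitive.
\end{lemma}
\begin{proof}
Write $\St(1)=\Om\times\Om$. Then $\Om'$ consists of the pairs whose two entries agree modulo $\Om'$. Let $g,g'$ lie in the first factor. The element $g\cdot\tau g^{-1}\tau^{-1}$ lies in $R$, and $\tau g^{-1}\tau^{-1}$ lies in the second factor. Taking the commutator with $g'$ shows that $[g,g']\in R$. Hence $R\supseteq\Om'\times\Om'$. Modulo this subgroup, the elements $g\tau g^{-1}\tau^{-1}$ fill the diagonal, so $R\supseteq\Om'$. Finally, the pairs $(g,g)$ together with $\tau$ generate a level-transitive group.
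\end{proof}

\begin{lemma}\label{lem:local}
Let $O=\kappa[[\pi]]$, with $\kappa$ algebraically closed of characteristic zero, and let $c,\alpha\in O$. Suppose that, among $b_1,\ldots,b_n$, the element $b_l$ is a uniformizer and the others are units. Then $O[x]/(f^{(n)}-\alpha)$ is a product of discrete valuation rings. Moreover, the Galois group of $f^{(n)}-\alpha$ over $\kappa((\pi))$ contains an element that exchanges the two children of a vertex $u\in L_{l-1}$ and fixes every vertex outside $T_u$.
\end{lemma}
\begin{proof}
Let $R_i=O[x]/(f^{(i)}-\alpha)$. The ring $R_i$ is obtained from $R_{i-1}$ by adjoining a square root of $x-c$, whose norm to $O$ is $\pm b_i$. For $i\neq l$ this extension is \'etale, hence split. So $R_{l-1}=O^{L_{l-1}}$, and $x-c$ is a uniformizer in one factor $u$ and a unit in the others. It follows that $R_n$ is a product of copies of $O$ and $O[\sqrt\pi]$, and that the vertices not defined over $O$ are exactly the proper descendants of $u$.
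\end{proof}

\section{Primitive zeros and the proof of Theorem B}\label{sec:B}

In this section $X,c,\alpha$ are as in Theorem B. We put
$$h=\max\{1,\deg\alpha\}.$$
Here and in Section \ref{sec:A}, all constants, including implied ones, depend only on $D$ unless indicated otherwise. We call a point of $X$ \emph{finite} if $c$ and $\alpha$ are regular there.

Let $\Phi(u,x)\in k[u,x]$ be irreducible with $\Phi(c,\alpha)=0$. It has degree at most $h$ in $u$ and at most $D$ in $x$, so $X$ has genus $g(X)\leq Dh$. Each $c_i$ is a monic polynomial in $c$ of degree $2^{i-1}$ with integer coefficients.

\subsection{Multiple zeros}
We use the following case of Yamanoi's theorem. It is stated over $\mathbb C$, and extends to $k$ by the Lefschetz principle.

\begin{theorem}[{\cite[Theorem 2]{yamanoi}}]
For every $q\geq3$ there is a constant $C_q$, depending only on $q$, with the following property. Let $p\colon Y\to Y_0$ be a finite morphism of smooth projective curves. Let $w_1,\ldots,w_q$ be distinct rational functions on $Y_0$, and let $z$ be a rational function on $Y$ different from every $w_i\circ p$. Then
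\begin{multline*}
(q-3)\deg z\leq\sum_{i=1}^q\#\{P\in Y: z(P)=w_i(p(P))\}+2g(Y)\\
+C_q\deg p\,\bigl(\max_i\deg w_i+g(Y_0)+1\bigr).
\end{multline*}
\end{theorem}

At most $\deg(w_i\circ p)$ of the points counted in the $i$-th term are poles, and $\deg(z-w_i\circ p)\leq\deg z+\deg(w_i\circ p)$. After enlarging $C_q$ we obtain
\begin{equation}\label{eq:yam}
\sum_{i=1}^q\mu(z-w_i\circ p)\leq3\deg z+2g(Y)+C_q\deg p\,\bigl(\max_i\deg w_i+g(Y_0)+1\bigr).
\end{equation}

\begin{lemma}\label{lem:low}
Let $A=2D+4$. For every $q\geq3$ there is $\eta_q>0$, depending on $q$ and $D$, such that $\sum_{j\in J}\mu(b_j)\leq Ah$ for every set $J$ of $q$ indices satisfying $2^j\leq\eta_qh$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:yam} to the morphism $c\colon X\to\mathbb P^1$, the function $z=\alpha$ and the polynomials $c_j$.
\end{proof}

\begin{lemma}\label{lem:high}
The function $b_n$ has at least $2^{n-2}-O(h)$ simple zeros at finite points.
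\end{lemma}
\begin{proof}
We may assume that $n\geq5$. Let $Y\to X$ be the cover defined by the splitting field of $f^{(4)}-\alpha$, and let $\nu$ be its degree. It is unramified outside the set $\Sigma$ formed by the poles of $c,\alpha$ and the zeros of $b_1,\ldots,b_4$. Since $|\Sigma|=O(h)$, we have $g(Y)=O(h)$. The sixteen roots $\beta$ of $f^{(4)}-\alpha$ have degree $O(h)$ on $Y$.

Apply \eqref{eq:yam} with $Y_0=Y$, with these roots as targets, and with $z=c_{n-4}$, whose degree on $Y$ is at least $2^{n-5}\nu$. The functions $z-\beta$ have in total at least
$$(16-6)\deg z-O(h)\geq2^{n-2}\nu-O(h)$$
simple zeros, and only $O(h)$ of them lie over $\Sigma$. Away from $\Sigma$ the roots $\beta$ are regular and take distinct values. As $b_n=\prod_\beta(z-\beta)$, each remaining zero belongs to a single $\beta$ and lies over a simple zero of $b_n$.
\end{proof}

\subsection{Common zeros and reduction modulo two}
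The next proposition is the heart of the paper.

\begin{proposition}\label{prop:mod2}
Suppose that $2^n>2h+D$, and let $r\geq1$ be an integer. The number of finite points at which $b_n$ and at least one of $b_1,\ldots,b_{n-1}$ vanish is $O(2^{n-r}+2^rh)$.
\end{proposition}
\begin{proof}
Choose a valuation ring $\mathcal O$ of $k$ whose residue field $\kappa$ has characteristic two. The field $\kappa$ is algebraically closed. Scale $\Phi$ so that it has coefficients in $\mathcal O$ and non-zero reduction $\overline\Phi$, and put
$$\Psi(y,z)=\overline\Phi(y^2+y,\,z+y)\in\kappa[y,z].$$
This polynomial is non-zero, of degree at most $h'=2h+D$ in $y$ and at most $D$ in $z$. Induction on $i$ gives
\begin{equation}\label{eq:frob}
c_i(y^2+y)=y^{2^i}+y\qquad\text{in }\kappa[y].
\end{equation}
For each irreducible factor $\Pi$ of $\Psi$ that involves both variables, let $e(\Pi)$ be the largest integer $e$ with $\Pi\in\kappa[y^{2^e},z]$. There are at most $D$ such factors, and $2^{e(\Pi)}\leq h'<2^n$. The rest of the proof has three steps.

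(1) \emph{Discarding some indices.} A finite common zero of $b_n$ and $b_l$, with $l<n$, is a zero of $f^{(n-l)}(\alpha)-\alpha$. This function is non-zero, of degree $O(2^{n-l}h)$. So the indices $l\geq n-r$ account for $O(2^rh)$ points. Since $\deg b_l\leq2^lD+h$, the indices with $|l-e(\Pi)|\leq r$ for some $\Pi$ also account for $O(2^rh)$ points. Let $\mathcal L$ be the set of the remaining indices $l<n$.

(2) \emph{Reduction.} Let $\Gamma\in k[u]$ be the monic greatest common divisor of
$$\Phi(u,c_n(u))\qquad\text{and}\qquad\prod_{l\in\mathcal L}(c_n(u)-c_l(u)).$$
If $P$ is a finite common zero of $b_n$ and $b_l$, with $l\in\mathcal L$, then $c(P)$ is a root of $\Gamma$. So there are at most $D\deg\Gamma$ such points. The roots of $\Gamma$ are algebraic integers. Hence $\Gamma\in\mathcal O[u]$, and it divides both polynomials in $\mathcal O[u]$. By \eqref{eq:frob}, the polynomial $\overline\Gamma(y^2+y)$ divides both
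$$\Psi(y,y^{2^n})\qquad\text{and}\qquad\Theta(y)=\prod_{l\in\mathcal L}\bigl(y^{2^{n-l}}-y\bigr)^{2^l}.$$
The first of these is non-zero, because $2^n>\deg_y\Psi$. The factors of $\Psi$ not involving $z$ have total degree at most $h'$. There are at most $D$ other irreducible factors $\Pi$, counted with multiplicity. It is therefore enough to prove, for each of them, that
\begin{equation}\label{eq:gcd}
\deg\gcd\bigl(\Pi(y,y^{2^n}),\Theta(y)\bigr)=O(2^{n-r}+h).
\end{equation}

(3) \emph{Counting roots.} If $\Pi$ does not involve $y$, it is linear in $z$. Then $\Pi(y,y^{2^n})$ has a single root, whose multiplicity in $\Theta$ is at most $\sum_{l<n-r}2^l<2^{n-r}$.

Otherwise write $\Pi=\Pi_0(y^{2^e},z)$ with $e=e(\Pi)$, and set $Q(w)=\Pi_0(w,w^{2^{n-e}})$. Then $\Pi(y,y^{2^n})=Q(y^{2^e})$. The roots of this polynomial correspond bijectively to those of $Q$, with multiplicities multiplied by $2^e$. The polynomial $\Pi_0(w,z)$ is irreducible, and $\partial_w\Pi_0\neq0$ by the choice of $e$. Thus the resultant of $\Pi_0$ and $\partial_w\Pi_0$ with respect to $z$ is a non-zero polynomial in $w$, of degree at most $2Dh'/2^e$. Since $n>e$ and the characteristic is two,
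$$Q'(w)=(\partial_w\Pi_0)(w,w^{2^{n-e}}).$$
So $\gcd(Q,Q')$ divides the resultant, and
\begin{equation}\label{eq:res}
\sum_{Q(a)=0}(\ord_aQ-1)\leq2Dh'/2^e.
\end{equation}

Each $l\in\mathcal L$ satisfies $l>e+r$ or $l<e-r$. Consider first the roots of $Q(y^{2^e})$ that lie in $\F_{2^{n-l}}$ for some $l\in\mathcal L$ with $l>e+r$. There are at most $2^{n-e-r}$ of them. By \eqref{eq:res}, their total multiplicity in $Q(y^{2^e})$ is at most $2^{n-r}+2Dh'$.

Every other root has multiplicity at most $\sum_{l<e-r}2^l<2^{e-r}$ in $\Theta$. The number of such roots is at most $\deg Q\leq(D+1)2^{n-e}$. They contribute at most $(D+1)2^{n-r}$ to the greatest common divisor. This proves \eqref{eq:gcd}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Fix $r$ so large that the term $O(2^{n-r})$ in Proposition \ref{prop:mod2} is at most $2^{n-3}$. By Lemma \ref{lem:high}, when $2^n>2h+D$ there are at least $2^{n-3}-O(h)$ points with the required properties. This number is positive when $2^n/h$ is large enough.
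\end{proof}

\section{Proof of Theorem A}\label{sec:A}

\textbf{Overview of the proof.} Theorem B settles all levels beyond $\log_2h+O(1)$. An unbounded number of levels remains. We first show that the $b_i$ at these levels can only satisfy relations of bounded length modulo squares. Next we show that no relation survives when $\alpha$ is replaced by a preimage of bounded depth. The image then contains the commutator subgroup of $\St(l)$ for a bounded $l$, and Kummer theory computes its index.

Until the last step of the proof we assume that $K=k(c,\alpha)$. We also assume that $f-\alpha$ is irreducible. Then $\alpha\notin f(K)$, so $\alpha$ is not periodic and no $b_i$ is zero. Section \ref{sec:B} therefore applies to the curve $X$ over $\overline k$ with function field $\overline k(c,\alpha)$. Let $n_1$ be the least positive integer with $2^{n_1}\geq\lambda h$. We have
\begin{equation}\label{eq:n1}
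2^{n_1}\leq2\lambda h,\qquad\deg b_i=O(h)\quad\text{for }i\leq n_1.
\end{equation}

\begin{definition}
Let $I$ be a finite set of positive integers. A finite point $P\in X$ is a \emph{private point of $I$}, with \emph{index} $l\in I$, if $b_l$ has a simple zero at $P$ and $b_i(P)\neq0$ for every other $i\in I$.
\end{definition}

\begin{proposition}\label{prop:private}
There is a positive integer $C$ with the following property. If $I\subseteq\{1,\ldots,n_1\}$ and $j\leq|I|$, then $I$ has at least $(j/2-C)h$ private points whose index is one of the $j$ smallest elements of $I$.
\end{proposition}

\begin{proposition}\label{prop:full}
There are constants $s_0$ and $h_0$ with the following property. Suppose that $h\geq h_0$ and that $f^{(s_0)}-\alpha$ is irreducible over $K$. Then, for each root $\beta$ of $f^{(s_0)}-\alpha$, we have $G(f,\beta)=\Om$ over $K(\beta)$.
\end{proposition}

\subsection{Propositions \ref{prop:private} and \ref{prop:full} imply Theorem A}\label{sub:imply}
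\begin{proof}
Write $G=G(f,\alpha)$, and let $G_n$ be its image in $\Omega_n$. Put $j=4s_0+2C+2$. Enlarge $h_0$ so that $h\geq h_0$ implies $n_1\geq j$ and $\deg b_i\leq2h$ for $i\leq s_0$. Choose $N\geq s_0$ with $2^N\geq2\lambda h_0$; we will enlarge $N$ once more in step (4).

(1) \emph{The group $G$ is level-transitive and contains $\St(n_1)$.} The group $G$ is transitive on $L_{n_1}$. For $h<h_0$ this holds because $n_1\leq N$, and for $h\geq h_0$ it follows from Proposition \ref{prop:full}. Let $n>n_1$ and suppose that $G$ is transitive on $L_{n-1}$. By Theorem B and Lemma \ref{lem:local}, the group $G_n$ contains a transposition of two sibling vertices of $L_n$. Its conjugates generate the kernel of $\Omega_n\to\Omega_{n-1}$. The claim follows by induction, since $G$ is closed.

If $h<h_0$, this already bounds the index. In that case we put $l=n_1$ and skip to step (4). Assume now that $h\geq h_0$.

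(2) \emph{The group $G$ contains $(\Om')^{L_l}$ for some $l<j$.} By Proposition \ref{prop:private}, the set $\{1,\ldots,n_1\}$ has at least $(2s_0+1)h$ private points of index at most $j$. At most $2s_0h$ of them have index at most $s_0$. So one of them has index $l+1$ with $s_0\leq l<j$. By Lemma \ref{lem:local} and step (1), the group $G$ contains an element that is supported on $T_u$ for some $u\in L_l$ and exchanges the children of $u$.

By Proposition \ref{prop:full}, the stabilizer of $u$ in $G$ induces every automorphism of $T_u$. The elements of $G$ supported on $T_u$ therefore form a closed normal subgroup of the automorphism group of $T_u$. Lemma \ref{lem:normal} and transitivity give the claim.

(3) \emph{The index is bounded.} By step (2), the index of $G\cap\St(l)$ in $\St(l)$ equals the number of continuous characters $\St(l)\to\F_2$ that vanish on it. Let $K_l$ be the splitting field of $f^{(l)}-\alpha$. Such a character is given by a finite set $S$ of pairs $(\beta,i)\in L_l\times\Z_{\geq1}$ for which
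\begin{equation}\label{eq:kummer}
\pm\prod_{(\beta,i)\in S}(c_i-\beta)\quad\text{is a square in }K_l.
\end{equation}
Let $I$ be the set of all integers $l+i$ with $(\beta,i)$ in at least one of these sets $S$. Step (1) gives $I\subseteq\{1,\ldots,n_1\}$.

We claim that every private point $P$ of $I$ is a zero of one of $b_1,\ldots,b_l$. Suppose not, let $l+i$ be its index, and choose $S$ containing a pair $(\beta,i)$. The field $K_l$ embeds over $K$ in the completion $\overline k((\pi))$ at $P$, and the vertices of $L_l$ are integral there. We have $\prod_{\beta'\in L_l}(c_{i'}-\beta')=b_{l+i'}$. So, among the elements $c_{i'}-\beta'$ with $l+i'\in I$, one is a uniformizer, it has $i'=i$, and all others are units. Composing the embedding with an element of $\gal(K_l/K)$, we may assume that the uniformizer is $c_i-\beta$. This contradicts \eqref{eq:kummer}.

Thus $I$ has $O(h)$ private points, and Proposition \ref{prop:private} gives $|I|=O(1)$. Consequently
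$$[\Om:G]\leq|\Omega_l|\cdot2^{2^l|I|}=O(1).$$

(4) \emph{Arbitrary $K$.} Let $G$ still denote the image over $k(c,\alpha)$, and let $\widetilde G$ be the image over $K$. Irreducibility over $K$ implies irreducibility over $k(c,\alpha)$, and $[G:\widetilde G]\leq D$. So the index of $\widetilde G$ is bounded.

It remains to prove that $\widetilde G$ is level-transitive. Let $\omega\in\Om$ act as a single cycle on every level. For each $u\in L_l$, the group $G$ contains the element $(\omega,\omega)\in\Om'$ supported on $T_u$. Since $G$ is a pro-$2$-group, $\widetilde G$ contains its $2^e$-th power, where $e=\lfloor\log_2D\rfloor$. This power is transitive, level by level, on the descendants of each vertex of $T_u\cap L_{l+e+1}$. It now suffices to take $N\geq l+e+1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:private}}
\begin{proof}
Let $q=8A$ and $\eta=\min\{\eta_q,1/(12D)\}$. Call an index $l$ \emph{low} if $2^l\leq\eta h$. By \eqref{eq:n1}, only $O(1)$ indices up to $n_1$ are not low. Let $J$ be the set of low indices among the $j$ smallest elements of $I$, so that $|J|\geq j-O(1)$. By enlarging $C$ we may assume that $|J|\geq q$. In particular $h>1$, so $h=\deg\alpha$.

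For $l\in J$ we have $\deg b_l\geq(1-\eta D)h$. Averaging Lemma \ref{lem:low} over the $q$-element subsets of $J$ gives $\sum_{l\in J}\mu(b_l)\leq|J|h/8$. So there are at least $(3/4-\eta D)|J|h$ pairs $(l,P)$ such that $l\in J$ and $P$ is a simple zero of $b_l$.

Remove the pairs for which $b_{l'}(P)=0$ for another low index $l'\in I$. In this situation the smaller of $l,l'$ lies in $J$, and $P$ is one of the at most $2^{\max\{l,l'\}-1}D$ zeros of $c_l-c_{l'}$. Summing first over the larger index, we see that at most $2\eta D|J|h$ pairs are removed. At least $|J|h/2$ pairs remain, and their points are distinct.

Finally, remove the poles of $c$ and $\alpha$, and the zeros of the $b_i$ for which $i\in I$ is not low. These are $O(h)$ points by \eqref{eq:n1}. All remaining points are private.
\end{proof}

We record a consequence. If $I\neq\emptyset$ and $\pm\prod_{i\in I}b_i$ is a square in $K$, then $I$ has no private point. Theorem B and Proposition \ref{prop:private} then give
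\begin{equation}\label{eq:short}
\max I<n_1\qquad\text{and}\qquad|I|\leq2C.
\end{equation}

\subsection{Proof of Proposition \ref{prop:full}}
The idea is that an element of $K(\beta)$ with few poles must be a polynomial of low degree in $\beta$.

\begin{proof}
Fix $M=2^m$ with $M>4C$ and $M\geq32\lambda D$, and put $s_0=32MAm$. For large $h$, Lemma \ref{lem:low} gives $\sum_{i\leq s_0}\mu(b_i)\leq Ah$. Cutting $\{1,\ldots,s_0\}$ into blocks of length $m$, we find $t\geq0$ such that $s=t+m\leq s_0$ and
\begin{equation}\label{eq:window}
\sum_{i=1}^m\mu(b_{t+i})\leq\frac h{32M}.
\end{equation}
Surjectivity passes from a vertex to its descendants. It is thus enough to prove that $G(f,\beta)=\Om$ over $K(\beta)$ for a root $\beta$ of $f^{(s)}-\alpha$.

Suppose that this fails. By Stoll's criterion there is a polynomial $R(x)=\pm\prod_{i\in J}(c_i-x)$, with $J\neq\emptyset$, such that $R(\beta)$ is a square in $K(\beta)$. Its norm to $K$ is $\pm\prod_{i\in J}b_{s+i}$. By \eqref{eq:short},
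\begin{equation}\label{eq:J}
\max J\leq n_1-s\qquad\text{and}\qquad|J|\leq2C.
\end{equation}
Let $\beta_0=f^{(m)}(\beta)$ and $E=K(\beta_0)$. Then $[E:K]=2^t$, and $g=f^{(m)}-\beta_0$ is the minimal polynomial of $\beta$ over $E$. Write
$$R(\beta)=W(\beta)^2,\qquad W(x)=\sum_{r<M}w_rx^r\in E[x].$$
We will show that $w_r=0$ for $r\geq M/2$. Then $W^2-R$ has degree less than $M$ and vanishes at $\beta$, so $W^2=R$. This is absurd, since $R$ is squarefree and non-constant.

Suppose then that $w_r\neq0$ for some $r\geq M/2$, and put $z=\Nm_{E/K}(w_r)$. Fix $P\in X$, and let $h_P,d_P\geq0$ be the orders of the poles of $\alpha$ and $c$ at $P$. Extend $\ord_P$ to a valuation $v$ on an algebraic closure of the completion $\overline k((\pi))$. Then $\ord_Pz=\sum_\sigma v(\sigma w_r)$, where $\sigma$ runs over the $2^t$ embeddings of $E$ over $K$. At each root $\beta'$ of $\sigma g$ we have $(\sigma W)(\beta')^2=R(\beta')$, and we recover $\sigma w_r$ from these values by interpolation. The chain rule shows that
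\begin{equation}\label{eq:disc}
\Nm_{E/K}(\disc g)\in\Q^\times\cdot\prod_{i=1}^mb_{t+i}^{2^{m-i}}.
\end{equation}
Put $\Delta_P=M\sum_{i=1}^m\max\{\ord_Pb_{t+i},0\}$. There are three cases.

\emph{Case 1: $h_P>2^sd_P$.} Every vertex of level $i\leq s$ has valuation $-h_P/2^i$. After rescaling $x$ by an element of valuation $-h_P/2^s$, the polynomial $\sigma g$, made monic, reduces to $x^M-a$ with $a\neq0$. This reduction is separable. Lagrange interpolation and \eqref{eq:J} give
$$v(\sigma w_r)\geq\frac{rh_P}{2^s}+\frac12\min_{\beta'}v(R(\beta'))\geq\frac{(r-C)h_P}{2^s}-2^{n_1-s}d_P.$$
Summing over $\sigma$ and using \eqref{eq:n1}, we obtain
$$\ord_Pz\geq\frac{h_P}4-\frac{2\lambda hd_P}M.$$

\emph{Case 2: $d_P>0$ and $h_P\leq2^sd_P$.} There are at most $D$ such points. Here $h_P=O(1)$ and $v(\beta')\geq-O(1)$, so $\frac12v(R(\beta'))\geq-2^{n_1-s}d_P-O(1)$. By Cramer's rule,
$$v(\sigma w_r)\geq-2^{n_1-s}d_P-\tfrac12v(\disc\sigma g)-O(1).$$
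By \eqref{eq:disc} this yields
$$\ord_Pz\geq\frac{h_P}4-\frac{2\lambda hd_P}M-\Delta_P-O(1).$$

\emph{Case 3: $P$ is finite.} The roots $\beta'$ and the values $R(\beta')$ are integral, so Cramer's rule gives $\ord_Pz\geq-\Delta_P$. Call $P$ \emph{bad} if it is a multiple zero of one of $b_{t+1},\ldots,b_s$, or a common zero of two of $b_1,\ldots,b_s$. We claim that $\ord_Pz\geq0$ when $P$ is not bad. This is clear if $\Delta_P=0$. Otherwise exactly one of $b_1,\ldots,b_s$ vanishes at $P$; its index exceeds $t$ and the zero is simple. With $O=\overline k[[\pi]]$, the elements $\sigma\beta_0$ lie in $O$ and have distinct residues. So $O[x]/(\sigma g)$ is a direct factor of $O[x]/(f^{(s)}-\alpha)$, and is integrally closed by Lemma \ref{lem:local}. It contains $(\sigma W)^2=R$, hence also $\sigma W$. Thus $\sigma w_r\in O$, as claimed.

We now sum over $P$. Common zeros of two of $b_1,\ldots,b_s$ are zeros of some $c_i-c_{i'}$ with $i<i'\leq s$, so there are $O(1)$ of them. A zero of order $a\geq2$ satisfies $a\leq2(a-1)$. Hence the sum of $\Delta_P$ over the bad points and the points of Case 2 is at most
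$$2M\sum_{i=1}^m\mu(b_{t+i})+O(1)\leq\frac h{16}+O(1),$$
by \eqref{eq:window}. Since $\sum_Ph_P=h$ and $\sum_Pd_P\leq D$, we conclude that
$$0=\sum_P\ord_Pz\geq\frac h4-\frac{2\lambda Dh}M-\frac h{16}-O(1)\geq\frac h8-O(1).$$
This is false for large $h$.
\end{proof}

This completes the proof of Theorem A. The argument also restricts the groups that occur.

\begin{corollary}\label{cor:inverse}
Fix $D$, and consider the pairs $(f,\alpha)$ that satisfy the hypotheses of Theorem A with $K=k(c,\alpha)$. If $G(f,\alpha)\subseteq\ker\bigl(\sum_{i\in I}\phi_i\bigr)$, then $|I|=O(1)$. For $n\geq2$, only $n^{O(1)}$ subgroups of $\Om$ containing $\St(n)$ occur as $G(f,\alpha)$.
\end{corollary}
\begin{proof}
The first claim is \eqref{eq:short}. For the second, let $l$ and $I$ be as in Subsection \ref{sub:imply}, with $I=\emptyset$ if $h<h_0$. The image contains the subgroup of $\St(l)=\Om^{L_l}$ on which $\phi_{i-1}$ vanishes in every coordinate whenever $l+i\in I$. This subgroup has bounded index and is determined by $l$ and $I$. Both $l$ and $|I|$ are bounded, and $I\subseteq\{1,\ldots,n\}$ when the image contains $\St(n)$.
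\end{proof}

\section{Subgroups that do not occur over number fields}\label{sec:C}

\subsection{Subgroups of index four}
\begin{proof}[Proof of Theorem C, part (1)]
The subgroup is normal of index four. It contains an element with $\phi_0=\phi_j=1$ and $\phi_i=\phi_l=0$, so it is level-transitive by Lemma \ref{lem:normal}. Suppose that it contains $G(f,\alpha)$, with $c,\alpha\in\Q$. We show that $u=\alpha-c$ is a square, so that $G(f,\alpha)$ fixes $L_1$ and the containment is strict.

We have $-b_1=u$ and $b_{m+1}=c_m^2-u$. By assumption,
$$u(c_j^2-u)(c_l^2-u)\qquad\text{and}\qquad(c_i^2-u)(c_l^2-u)$$
are non-zero squares. The first condition forces $u>0$. Suppose that $v_p(u)$ is odd for some prime $p$. Then $v_p(c_m^2-u)$ is odd if and only if $2v_p(c_m)>v_p(u)$. So the set of $m\in\{i,j,l\}$ satisfying this inequality is $\{j\}$ or $\{i,l\}$.

However, the sequence $v_p(c_i),v_p(c_j),v_p(c_l)$ is monotone. It is decreasing if $v_p(c)<0$. It is non-decreasing if $v_p(c)\geq0$, because $c_i\mid c_j\mid c_l$ in $\Z[c]$. This contradiction shows that $u$ is a square.
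\end{proof}

\subsection{Inertia at odd primes}
A \emph{progression} will mean the indicator vector in $\F_2^n$ of a finite arithmetic progression contained in $\{1,\ldots,n\}$.

\begin{lemma}\label{lem:pattern}
Let $v$ be a discrete valuation on $K$ with $v(2)=0$, and suppose that $b_1\cdots b_n\neq0$. Then $(v(b_1),\ldots,v(b_n))\bmod2$ is a sum of at most $\log_2n+3$ progressions.
\end{lemma}
\begin{proof}
Put $w_i=v(b_i)$, and let $W=w_{i_0}$ be the largest of $w_1,\ldots,w_n$. Then
\begin{equation}\label{eq:ultra}
w_i=\min\{W,v(c_i-c_{i_0})\}.
\end{equation}
Suppose that $v(c)<0$. For $i\neq i_0$, the number $v(c_i-c_{i_0})=2^{\max\{i,i_0\}-1}v(c)$ is even and non-increasing in $i$. So the set of $i$ with $w_i$ odd is empty, or is the union of $\{i_0\}$ and an initial segment.

Suppose now that $v(c)\geq0$. If $W\leq0$, all the $w_i$ are equal, so assume that $W>0$. Then $\alpha$ is integral. Let $\pi$ be a uniformizer and put $\delta(i,u)=v(c_{i+u}-c_i)$. We have
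\begin{equation}\label{eq:delta}
\delta(1,u)=2v(c_u),\qquad\delta(i+1,u)=\delta(i,u)+v(c_{i+u}+c_i).
\end{equation}

\emph{Case 1: every $c_i$ is a unit.} If $\delta(i,u)>0$, then $c_{i+u}+c_i\equiv2c_i$ is a unit, so $\delta(i+1,u)=\delta(i,u)$. Let $m$ be the least index with $w_m>0$. For $1\leq e\leq W$, let $r_e$ be the period of $c_m$ modulo $\pi^e$, with $r_e=0$ if $c_m$ is not periodic. We claim that
$$\{i\leq n:w_i\geq e\}=\{i:m\leq i\leq n,\ i\equiv i_0\bmod r_e\}.$$
The inclusion $\supseteq$ follows from \eqref{eq:ultra}. Conversely, let $w_i\geq e$ and $u=|i-i_0|>0$. Then $f^{(u)}$ fixes $\alpha\equiv c_m$ modulo $\pi$, so $\delta(m,u)>0$. Hence $\delta(m,u)=\delta(\min\{i,i_0\},u)\geq e$, which proves the claim. Since $r_e\mid r_{e+1}$, at most $\log_2n+2$ of these sets are distinct. Our vector is the sum of their indicators over all $e$.

\emph{Case 2: some $c_r$ is not a unit.} Take $r$ minimal and put $\gamma=v(c_r)$. Then $w_i>0$ exactly when $i\equiv i_0\bmod r$. If $c_r=0$, these $w_i$ all equal $W$. Otherwise, the congruences $c_{i+r}\equiv c_i\bmod c_r^2$ show that $v(c_i)$ is $\gamma$ for $r\mid i$ and $0$ for $r\nmid i$. They also show that $v(c_{i+u}+c_i)=v(c_i)$ when $r\mid u$. By \eqref{eq:delta},
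$$\delta(i,u)=\gamma\,(1+\lceil i/r\rceil)\qquad\text{for }r\mid u,\ u>0.$$
By \eqref{eq:ultra}, along the class of $i_0$ modulo $r$, and apart from the term $i_0$, the sequence $w_i$ has an initial part increasing in steps of $\gamma$, followed by a constant part. Three progressions therefore suffice.
\end{proof}

\begin{proof}[Proof of Theorem C, part (2)]
By Lemma \ref{lem:normal}, the subgroups in question are the preimages under $(\phi_0,\ldots,\phi_{n-1})$ of the subspaces $V\subseteq\F_2^n$ on which the first coordinate is not identically zero. The graphs of the linear maps $\F_2^{\lceil n/2\rceil}\to\F_2^{\lfloor n/2\rfloor}$ provide $2^{\lfloor n^2/4\rfloor}$ such subspaces.

Suppose that the subgroup attached to $V$ is $G(f,\alpha)$ over $F$. Then $V$ is the Galois group of $F(\sqrt{-b_1},\sqrt{b_2},\ldots,\sqrt{b_n})/F$. The inertia subgroup at a prime not dividing $2$ is generated by the vector of Lemma \ref{lem:pattern}. There are at most $n^3$ non-zero progressions, so this vector belongs to a fixed subset of $\F_2^n$ of size $2^{O(\log^2n)}$.

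The quotient of $V$ by all these inertia subgroups is the Galois group of a multiquadratic extension of $F$ unramified outside $2\infty$. Its dimension is therefore $O_F(1)$. So $V$ is spanned by at most $n$ vectors of the fixed subset together with $O_F(1)$ further vectors. This leaves $2^{O_F(n\log^2n)}$ possibilities.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDGHT} A.~Bridy, J.~R.~Doyle, D.~Ghioca, L.-C.~Hsia and T.~J.~Tucker, \emph{Finite index theorems for iterated Galois groups of unicritical polynomials}, Trans. Amer. Math. Soc. 374 (2021); arXiv:1810.00990.

\bibitem{BFKP} X.~Buff, W.~Floyd, S.~Koch and W.~Parry, \emph{Factoring Gleason polynomials modulo $2$}, J. Th\'eor. Nombres Bordeaux 34 (2022).

\bibitem{CZ} P.~Corvaja and U.~Zannier, \emph{On the Hilbert property and the fundamental group of algebraic varieties}, Math. Z. 286 (2017).

\bibitem{FP} A.~Ferraguti and C.~Pagano, \emph{Constraining images of quadratic arboreal representations}, Int. Math. Res. Not. (2020); arXiv:2004.02847.

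\bibitem{FPC} A.~Ferraguti, C.~Pagano and D.~Casazza, \emph{The inverse problem for arboreal Galois representations of index two}, arXiv:1907.08608.

\bibitem{GNT} C.~Gratton, K.~Nguyen and T.~J.~Tucker, \emph{$ABC$ implies primitive prime divisors in arithmetic dynamics}, Bull. Lond. Math. Soc. 45 (2013).

\bibitem{hindes} W.~Hindes, \emph{Galois uniformity in quadratic dynamics over $k(t)$}, J. Number Theory 148 (2015); arXiv:1405.0630.

\bibitem{HJ} W.~Hindes and R.~Jones, \emph{Riccati equations and polynomial dynamics over function fields}, arXiv:1710.04332.

\bibitem{jones2} R.~Jones, \emph{An iterative construction of irreducible polynomials reducible modulo every prime}, J. Algebra 369 (2012); arXiv:1012.2857.

\bibitem{jones} R.~Jones, \emph{Galois representations from pre-image trees: an arboreal survey}, Publ. Math. Besan\c{c}on (2013); arXiv:1402.6018.

\bibitem{stoll} M.~Stoll, \emph{Galois groups over $\Q$ of some iterated polynomials}, Arch. Math. 59 (1992), 239--244.

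\bibitem{yamanoi} K.~Yamanoi, \emph{The second main theorem for small functions and related problems}, Acta Math. 192 (2004), 225--294.

\end{thebibliography}

\end{document}
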